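# Collapse threshold of a trapped attractive Bose condensate in the Popov approximation

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the collapse of a harmonically trapped Bose condensate with negative scattering length, using the self-consistent Popov equations without the quasi-classical approximation. Let $N_c$ be the Gross-Pitaevskii critical number. We prove an asymptotic formula for the largest number $N_0^c$ of condensed atoms, uniform in the range $0\le k_BT\ll N_c\hbar\omega$. The threshold is controlled by the soft monopole mode and is not linear in $T$. For the generic turning point found in numerical Gross-Pitaevskii studies, $N_c-N_0^c$ grows as $N_c^{3/7}$ at zero temperature and as $(N_cT)^{1/2}$ in the thermal regime. If the modes are projected orthogonally to the condensate, these laws become $N_c^{1/5}$ and $N_c^{1/3}T^{2/3}$. The monopole frequency at the threshold is nonzero and is unrelated to the crossing with the dipole mode. We also prove that the phase diagram is re-entrant: for a total number of atoms slightly below the zero-temperature threshold, the metastable solution disappears on heating and then reappears.

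PACS numbers: 03.75.Hh, 05.30.Jp

## I. INTRODUCTION

Experiments with $^7$Li and $^{85}$Rb have shown that a trapped gas with attractive interaction supports a condensate only up to a limited number of atoms [1]. The Gross-Pitaevskii (GP) equation gives the limit $N_c\simeq0.57\,a_h/|a_s|$, where $a_h$ is the oscillator length and $a_s<0$ the scattering length [2]. The non-condensed atoms lower this limit.

Houbiers and Stoof computed the reduction in the Hartree-Fock approximation [3]. Davis, Hutchinson and Zaremba found a faster decrease with the Popov equations, attributed it to the population of the monopole mode, and located the collapse where this mode goes soft [4]. Pozzi, Salasnich, Parola and Reatto found a shift of the threshold already at $T=0$, and ascribed it to a resonance between the monopole and dipole modes [5]. From quasi-classical calculations they also concluded that a gas below the zero-temperature threshold remains metastable at all temperatures. These results are numerical. Mueller and Baym, using a local-density response function, obtained a maximal condensate density proportional to $(T^*-T)/(T^*+T)$, with $k_BT^*$ of order $N_c\hbar\omega$ [6]. This law is linear at low temperature.

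In this paper we derive the threshold from the full Popov equations, with error estimates. It is given by the minimum of an explicit function of one variable. The proofs use no numerical input. The exponents depend on one integer, the order $p$ of the turning point of the GP equation, and we treat every possible $p$. The value $p=1$, used for the exponents in the abstract, is taken from the computations of Huepe *et al.* [7,8] and is not proved here.

In Section II we set up the equations. In Section III we estimate the contributions of the soft mode and of all the other modes. In Section IV we obtain the threshold and the phase diagram, and compare them with earlier calculations.

## II. THEORY

We measure energies in units of $\hbar\omega$ and lengths in units of $a_h$, and put $k_B=1$. Let $H=\frac12(-\nabla^2+r^2)$ and $\varepsilon=4\pi|a_s|/a_h$. The Popov equations [4,5,9] are

$$[H-\mu_P-\varepsilon(\Phi^2+2\tilde n)]\Phi=0,\qquad \int\Phi^2=N_0, \tag{1}$$

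$$Lu_j-\varepsilon\Phi^2v_j=E_ju_j,\qquad Lv_j-\varepsilon\Phi^2u_j=-E_jv_j, \tag{2}$$

$$\tilde n=\sum_{E_j>0}\big[\nu(E_j)\,u_j^2+(1+\nu(E_j))\,v_j^2\big]. \tag{3}$$

Here $L=H-\mu_P-2\varepsilon(\Phi^2+\tilde n)$, $\nu(z)=(e^{z/T}-1)^{-1}$, and the modes are real with $\int(u_j^2-v_j^2)=1$. The total number of atoms is $N=N_0+\int\tilde n$.

We call (1)-(3) the *standard* scheme; it is the one written in Ref. 5. In the *projected* scheme, suggested by number-conserving theories [10], $u_j$ and $v_j$ are replaced in (3) by $Qu_j$ and $Qv_j$, where $Q$ projects orthogonally to $\Phi$. We treat both.

The thermal cloud produces a mean field that can be large but is almost constant over the condensate. We remove the constant by setting

$$\bar n=\zeta(3/2)\Big(\frac{T}{2\pi}\Big)^{3/2},\quad W=-2\varepsilon(\tilde n-\bar n),\quad \mu=\mu_P+2\varepsilon\bar n,\quad \phi=\sqrt\varepsilon\,\Phi .$$

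Then $L=H+W-\mu-2\phi^2$. With $A=L+\phi^2$, $B=L-\phi^2$, $f=u+v$ and $h=u-v$, Eqs. (1) and (2) become

$$A\phi=0,\qquad Bf=Eh,\qquad Ah=Ef,\qquad\langle f,h\rangle=1 . \tag{4}$$

We use the Vakhitov-Kolokolov criterion [11]. If $B$ is invertible and has exactly one negative eigenvalue, then $B>0$ (respectively $B\ge0$) on $\phi^\perp$ if and only if

$$s:=-\langle\phi,B^{-1}\phi\rangle$$

is positive (respectively non-negative).

For $W=0$ the equation $A\phi=0$ is the GP equation. Writing $M(\mu)=\int\phi^2$, we have $\partial_\mu\phi=B^{-1}\phi$ and $M'=-2s$. The following facts are standard, and we include a proof for completeness.

**Lemma 1.** *The branch of positive radial GP solutions that starts from $\phi=0$ at $\mu=3/2$ continues analytically, as $\mu$ decreases, past a first local maximum $\mu_c$ of $M$. At $\mu_c$ the operator $B$ is invertible and has exactly one negative eigenvalue.*

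*Proof.* Near $\mu=3/2$ the branch is the usual bifurcation from the oscillator ground state, and $B>0$ on $\phi^\perp$. Consider any positive radial solution with $B\ge0$ on $\phi^\perp$. Since $B\phi=-2\phi^3$, the operator $B$ has exactly one negative eigenvalue.

In the sector of angular momentum $l=1$ we have $B\ge0$ and $B(-\partial_r\phi)=r\phi>0$. Hence $B>0$ for $l\ge1$, and $\phi$ is strictly decreasing. A radial zero mode $\psi$ would have one node $r_0$ and be orthogonal to $\phi^3$. It would also be orthogonal to $\phi$, since otherwise a combination with the ground state of $B$ would be a negative direction in $\phi^\perp$. This is impossible, because $\psi\,\phi\,[\phi^2-\phi^2(r_0)]$ has one sign. So $B$ is invertible.

Let $I=\int r^2\phi^2$, $P=\int\phi^4$ and $D=\mathbf r\cdot\nabla\phi+\frac32\phi$. Then $D\perp\phi$ and $BD=2(\mu-r^2)\phi-\phi^3$. Scalar products with $\phi$ and with $D$ give $\mu M=I-P/4$ and $P\le8I/3$. It follows that $\mu>0$, $I\le9M/2$ and $P\le12M$. At least half of the mass then lies in $r\le3$, so $P\ge cM^2$. Thus $M$ and $\langle\phi,H\phi\rangle=\mu M+P$ are bounded.

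By compactness and the implicit function theorem, the branch continues as long as $M'\le0$. As it cannot reach $\mu=0$ in this way, $M'$ changes sign. ∎

Let $\phi_c$ and $M_c$ be the values at $\mu_c$, so that $N_c=M_c/\varepsilon$. With $q=\mu-\mu_c$, analyticity gives

$$\delta_0(q):=1-\frac{M(\mu)}{M_c}=a\,q^{p+1}[1+O(q)],\qquad s_0(q):=-\tfrac12M'(\mu)=\tfrac{p+1}{2}aM_c\,q^{p}[1+O(q)], \tag{5}$$

where $a>0$ and $p$ is odd. Let $A^{-1}$ be the inverse of $A$ on $\phi^\perp$, extended by zero on $\phi$. At $\mu_c$ we define

$$\chi=B^{-1}\phi_c\perp\phi_c,\qquad J=\langle\chi,A^{-1}\chi\rangle>0,\qquad b=-M''(\mu_c)\ge0 .$$

Finally we set

$$\lambda=2+\frac2p,\qquad \alpha=a\Big(\frac{2J}{(p+1)aM_c}\Big)^{\lambda/2}.$$

With these constants, $s_0(q)=JE^2$ implies $\delta_0(q)=\alpha E^\lambda[1+O(q)]$.

## III. ANALYTICAL PROCEDURE

We regard (1)-(3) as a fixed-point problem for $W$ in the space $X$ of real continuous functions with finite norm $\|W\|=\sup|W|/(1+r^2)$. Multiplication by $W$ is bounded from the domain $\mathcal D$ of $H$ to $L^2$, and $\mathcal D\subset L^\infty$.

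By Lemma 1 and the implicit function theorem, $A\phi=0$ has a unique solution $\phi(\mu,W)\in\mathcal D$ near $\phi_c$ for $(\mu,W)$ in

$$\mathcal U=\{|q|\le\eta,\ \|W\|\le\eta\}.$$

This solution is analytic in $(\mu,W)$ and remains the ground state of $A$. The number $\eta$ is small and fixed. Neither $\eta$ nor the constants $c$, $C$ below depend on $N_c$ or $T$. We write

$$d=|q|+\|W\|,\qquad\tau=(1+T)/N_c .$$

A point of $\mathcal U$ is *stable* if $s>0$. A solution of the Popov equations is *admissible* if it corresponds to a stable point of $\mathcal U$. We denote by $N_0^c(T)$ and $N_{\max}(T)$ the suprema of $N_0$ and $N$ over admissible solutions. Solutions close to other points of the metastable GP branch have $N_0$ below $N_c$ by a fixed fraction, so they do not compete for the threshold.

At a stable point we split (3) as $\tilde n=n_s+n_r$, where $n_s$ is the term of the lowest mode. The two schemes will differ only through the following data:

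$$\text{standard: }\ \beta=3,\ \ \sigma=\phi_c^2;\qquad\qquad\text{projected: }\ \beta=1,\ \ \sigma=\chi^2 .$$

**Lemma 2.** *There is $c_0>0$ such that, at stable points, exactly one mode has positive energy $E\le2c_0$. It satisfies*

$$E^2=\frac sJ[1+O(d)],\qquad n_s=\frac{\coth(E/2T)}{4JE^\beta}\big[\sigma+O(\sqrt d)\big], \tag{6}$$

*with the last error measured in $L^1\cap L^\infty$.*

*Proof.* For $E\ne0$, the equation $Ah=Ef$ means that $f\perp\phi$ and that $h-EA^{-1}f$ is a multiple of $\phi$. Then $(B-E^2A^{-1})f$ is a multiple of $\phi$. The operator in brackets is invertible for $|E|\le2c_0$ if $c_0$ is small. So $f$ is a multiple of $f_0=(B-E^2A^{-1})^{-1}\phi$, and $E^2$ is a zero of

$$S(w)=\langle\phi,(B-wA^{-1})^{-1}\phi\rangle=-s+w\,[J+O(d)]+O(w^2).$$

At $(\mu_c,0)$, and for small $c_0$, the only zero in $|w|\le4c_0^2$ is the simple zero $w=0$. By Rouché's theorem there is exactly one zero throughout $\mathcal U$. It is real and obeys the first formula in (6). In particular $E^2=O(d)$, and we may assume $E<c_0/2$.

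The normalized mode is

$$f=Zf_0,\qquad h=Z\big(\phi/E+EA^{-1}f_0\big),\qquad Z^{-2}=E\langle f_0,A^{-1}f_0\rangle=EJ[1+O(d)],$$

where $f_0=\chi+O(d)$ in $\mathcal D$. Its term in (3) is $\frac14(f^2+h^2)\coth(E/2T)-\frac12fh$. In the standard scheme the leading part comes from $h^2\simeq\phi^2/(JE^3)$. The projection removes the component $\phi/E$ of $h$, and the leading part then comes from $f^2\simeq\chi^2/(JE)$. In both cases the remaining parts are smaller by a factor $O(E)$. ∎

For $W=0$ and $p=1$, Eq. (6) reproduces the known law $E\propto(1-N/N_c)^{1/4}$ [7,12]. The next lemma shows that the other modes stay harmless, even when $T$ is large.

**Lemma 3.** *At stable points, in both schemes,*

$$|n_r(\mathbf r)-\bar n|\le C(1+T)(1+r). \tag{7}$$

*At fixed $T$, the map $(\mu,W)\mapsto n_r\in X$ is continuous and has relatively compact range. If moreover $|W|\le C+C\tau(1+r^2)$ and $\tau$ is small, then*

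$$\int n_r=\zeta(3)T^3+O(1+T^2+T^4/N_c). \tag{8}$$

*Proof.* We first write the sum over modes as a contour integral. The subspace $\{f\perp\phi,\ h\perp B^{-1}\phi\}$ is invariant under $(f,h)\mapsto(Ah,Bf)$. It is complementary to the span of the zero modes $(0,\phi)$ and $(B^{-1}\phi,0)$. On it the form $\langle f,Bf\rangle+\langle h,Ah\rangle$ is positive, because $s>0$. With this scalar product the map is self-adjoint and has compact resolvent, so the modes are complete.

Define

$$G(z)=\begin{pmatrix}L-z&-\phi^2\\-\phi^2&L+z\end{pmatrix}^{-1},\qquad R(z)=(L-z)^{-1}.$$

For real $\varphi\in C_c^\infty$, completeness gives

$$\langle\varphi,G_{11}\varphi\rangle=\sum_j\Big[\frac{\langle u_j,\varphi\rangle^2}{E_j-z}+\frac{\langle v_j,\varphi\rangle^2}{E_j+z}\Big]+\frac{a_1}{z}+\frac{a_2}{z^2},$$

with summable numerators. Block inversion gives $G_{11}=R+R\phi^2G_{22}\phi^2R$.

Let $\mathcal C$ consist of the two wedges $|\mathrm{Re}\,z|=c_0+|\mathrm{Im}\,z|$, oriented clockwise around the real half-lines $|z|>c_0$. We choose $c_0$ so that $\pm c_0$ are not eigenvalues of $L$ at $(\mu_c,0)$. At that point the eigenvalues of (4) are real, since $\langle f,Bf\rangle=E^2\langle f,A^{-1}f\rangle$ and $B\ge0$ on $\phi^\perp$. On $\mathcal C$, uniformly in $\mathcal U$, we therefore have

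$$\|G\|+\|R\|\le C/|z|,\qquad\|HR\|\le C,\qquad|\nu(z)|\le C(1+T).$$

For large $|z|$ the operator bounds follow from the self-adjointness of $L$ and the boundedness of $\phi^2$. For bounded $z$ they follow by continuity from $(\mu_c,0)$. At $T=0$, $\nu$ means $0$ on the right wedge and $-1$ on the left one.

Integrate both expressions for $G_{11}$ against $\nu(z)e^{\theta z}$, use $\nu(-E)=-1-\nu(E)$, and let $\theta\downarrow0$. The operator $\gamma_r$ whose diagonal is $n_r$ in the standard scheme is then

$$\gamma_r=\nu(L)\mathbf 1_{|L|>c_0}+\frac1{2\pi i}\int_{\mathcal C}\nu(z)\,R\phi^2G_{22}\phi^2R\,dz . \tag{9}$$

To estimate (9), let $\|K\|_*=\|H^{7/8}KH^{7/8}\|$. The domain of $H^{7/8}$ embeds in the Hölder space $C^{1/4}(\mathbb R^3)$. Hence $\|K\|_*$ bounds both the supremum and the Hölder constant of the kernel of $K$, and $\phi^2H^{-7/8}$ is Hilbert-Schmidt. Interpolation gives $\|H^{7/8}R\|\le C|z|^{-1/8}$. The integrand in (9) is thus $O((1+T)|z|^{-5/4})$, both in $\|\cdot\|_*$ and in trace norm. The integral is $O(1+T)$ in both norms.

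For the first term of (9), fix $\Lambda$ so that $L+\Lambda=-\frac12\nabla^2+U$ with $1\le U\le C(1+r^2)$. Since $|\nu'(e)|\le T/e^2$, every eigenvalue $e$ of $L$ satisfies

$$|\nu(e)\mathbf 1_{|e|>c_0}-\nu(e+\Lambda)|\le C(1+T)(e+\Lambda)^{-2}.$$

So this term differs from $\nu(L+\Lambda)=\sum_{n\ge1}e^{-n(L+\Lambda)/T}$ by $O(1+T)$ in $\|\cdot\|_*$. The Feynman-Kac formula gives

$$0\le(2\pi t)^{-3/2}-e^{-t(L+\Lambda)}(\mathbf r,\mathbf r)\le t^{-3/2}\min\{1,Ct(1+r^2)\}.$$

The right side decreases in $t$. Its sum over $t=n/T$ is therefore at most $T$ times its integral, that is, at most $CT(1+r)$. The sum of $(2\pi t)^{-3/2}$ is $\bar n$. This proves (7) in the standard scheme.

From (9) and $e\,\nu(e)\le T$ we also get $\|H^{7/8}\gamma_r\phi\|\le C(1+T)$. The finite-rank operator $Q\gamma_rQ-\gamma_r$ is therefore $O(1+T)$ in both norms, and the projection changes none of the estimates.

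At fixed $T$, $\gamma_r$ is bounded in $\|\cdot\|_*$ and depends continuously on $(\mu,W)$ in operator norm. Its kernels form a bounded equicontinuous family. Because of the weight in $X$, the Arzelà-Ascoli theorem gives the stated continuity and compactness.

Under the extra hypothesis on $W$, the min-max principle shows that the eigenvalues $e_i$ of $L$ and $e_i^0$ of $H$ obey $|e_i-e_i^0|\le C(1+\tau e_i^0)$. A bounded number of low levels contributes $O(1+T)$ to the trace. For the others, replacing $\nu(e_i)$ by $\nu(e_i^0)$ costs at most

$$C\sum_i(1+\tau e_i^0)\,|\nu'(e_i^0/2)|\le C(T^2+\tau T^3).$$

Finally, $\mathrm{Tr}\,\nu(H)=\sum_{n\ge1}[2\sinh(n/2T)]^{-3}=\zeta(3)T^3+O(1+T^2)$. This proves (8). ∎

We now combine the two lemmas. Let $\Psi(q,W)=-2\varepsilon(\tilde n-\bar n)$, with $\tilde n$ computed from (3). The Popov equations read $W=\Psi(q,W)$. Put

$$y(E)=\frac{\varepsilon\coth(E/2T)}{4JE^\beta}.$$

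Since $\coth(E/2T)\ge\max\{1,2T/E\}$, we have $\tau\le CE^\beta y\le C\sqrt d\,y$. The contribution (7) can thus be absorbed in the error of (6). At every stable point,

$$\Psi=-2y\,[\sigma+O(\sqrt d)]\quad\text{in }X . \tag{10}$$

In particular $cy\le\|W\|\le Cy$ for admissible solutions.

A small $W$ changes $\phi$ by $-B^{-1}W\phi$ to first order. Hence $\int\phi^2=M(\mu)-2\int\chi\phi_cW+O(d\|W\|)$. For admissible solutions we obtain

$$\delta:=1-\frac{N_0}{N_c}=\delta_0(q)+\frac{4\Gamma y}{M_c}[1+O(\sqrt d)],\qquad \Gamma=-\int\chi\phi_c\sigma . \tag{11}$$

The sign of $\Gamma$ is essential. The identity $B\phi=-2\phi^3$ gives $\int\chi\phi_c^3=-M_c/2$. Differentiating the GP equation twice gives $B\,\partial_\mu^2\phi=2\chi+6\phi_c\chi^2$, so that $M''(\mu_c)=6\int\chi^2+12\int\phi_c\chi^3$. Writing $\Gamma'=\Gamma-\frac14\int\sigma$, we find

$$\begin{aligned}\text{standard:}&\quad\Gamma=M_c/2,&&\Gamma'=M_c/4,\\ \text{projected:}&\quad\Gamma=\tfrac12\textstyle\int\chi^2+b/12,&&\Gamma'=\tfrac14\textstyle\int\chi^2+b/12 .\end{aligned} \tag{12}$$

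All four constants are strictly positive, whatever the value of $p$.

## IV. RESULTS

### A. Critical number of condensed atoms

Let $\kappa=\Gamma/J$ and define

$$F(E)=\alpha E^\lambda+\frac{\kappa}{N_c}\,\frac{\coth(E/2T)}{E^\beta},\qquad \Delta=\min_{E>0}F(E)=F(E_*). \tag{13}$$

The second term equals $4\Gamma y/M_c$. Its logarithmic derivative with respect to $\ln E$ is $-\beta-x/\sinh x$, with $x=E/T$. This is increasing and lies in $[-\beta-1,-\beta]$. So $F$ is strictly convex in $\ln E$, and $E_*$ is unique. The quantities $\Delta$, $E_*^\lambda$ and $y(E_*)$ have the same order and tend to zero with $\tau$.

**Theorem 1.** *In both schemes, uniformly in $T\ge0$ as $\tau\to0$,*

$$N_0^c(T)=N_c\Big\{1-\Delta\,\big[1+O(E_*^{1/p})\big]\Big\}. \tag{14}$$

*A connected set of radial admissible solutions joins a solution with $N_0$ of the form (14) to one with $N_0\le(1-c)N_c$. For admissible solutions with $\delta/\Delta\to1$, the lowest frequency satisfies $E/E_*\to1$.*

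*Proof.* We first bound $N_0$ from above. It suffices to consider admissible solutions with $\delta\le2\Delta$. Both terms in (11) are non-negative, so $y\le C\Delta$ and $|q|\le C\Delta^{1/(p+1)}$. Hence $d\le CE_*^{2/p}$.

For $E\le E_*$ we have $y(E)\ge(E_*/E)^\beta y(E_*)$. The bound on $y$ therefore forces $E\ge cE_*$, and consequently

$$\|W\|/E^2\le CE_*^{\lambda-2}=CE_*^{2/p}.$$

Since $s=s_0(q)+O(\|W\|)$, Eq. (6) gives $s_0(q)=JE^2[1+O(E_*^{2/p})]$. Thus $q>0$ and $\delta_0(q)=\alpha E^\lambda[1+O(E_*^{2/p})]$. Equation (11) becomes

$$\delta=F(E)\,[1+O(E_*^{1/p})]. \tag{15}$$

As $F\ge\Delta$, this is the required upper bound on $N_0$. Moreover $d^2F/d(\ln E)^2\ge\lambda^2\alpha E^\lambda$, so (15) also proves the last assertion of the theorem.

For existence, define $q_1>0$ by $s_0(q_1)=JE_*^2$. Consider $q\in[q_1,\eta]$ and radial $W$ with $\|W\|\le K\Delta$, where $K$ is a constant. The function $s_0$ increases on $[0,\eta]$, and $\Delta=o(E_*^2)$ because $\lambda>2$. Hence $s\ge JE_*^2[1-o(1)]$. For small $\tau$ all these points are stable and have $E\ge E_*/2$.

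By (10), $\|\Psi\|\le Cy(E_*/2)\le C_1\Delta$, with $C_1$ independent of $K$. Choose $K=C_1$. Then $\Psi$ maps $[q_1,\eta]$ times a closed ball into that ball. It is continuous and compact, by Lemma 3 and the explicit form of the soft mode.

The Leray-Schauder continuation principle [13] states that such a map has a connected set of fixed points meeting both ends of the parameter interval. At $q=q_1$ we have $E=E_*[1+O(E_*^{2/p})]$, so (11) gives $\delta=\Delta[1+O(E_*^{1/p})]$. At $q=\eta$ it gives $\delta\ge\delta_0(\eta)>0$. ∎

The mechanism can be read from (13). Approaching the GP turning point reduces the first term but softens the monopole mode. The depletion carried by this mode then diverges, and its attraction reduces the number of atoms that the condensate can hold.

In the thermal regime $T\gg N_c^{-1/(\lambda+\beta)}$ one can replace $\coth(E/2T)$ by $2T/E$. This gives

$$\Delta\simeq C_\kappa\Big(\frac T{N_c}\Big)^{\gamma},\qquad\gamma=\frac{\lambda}{\lambda+\beta+1}\le\frac23,\qquad C_\kappa=\min_{x>0}\big(\alpha x^\lambda+2\kappa x^{-\beta-1}\big). \tag{16}$$

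For every $p$, the reduction therefore exceeds a term linear in $T/N_c$, such as that of Ref. 6, by a diverging factor. Table 1 lists the limits of (13) for $p=1$.

| Scheme | $\Delta$ at $T=0$ | $\Delta$ in the thermal regime | Order of $E_*$ in the two cases |
|---|---|---|---|
| standard | $\frac73\alpha\,(3\kappa/4\alpha N_c)^{4/7}$ | $2\,(2\alpha\kappa T/N_c)^{1/2}$ | $N_c^{-1/7}$, $(T/N_c)^{1/8}$ |
| projected | $5\alpha\,(\kappa/4\alpha N_c)^{4/5}$ | $3\alpha^{1/3}(\kappa T/N_c)^{2/3}$ | $N_c^{-1/5}$, $(T/N_c)^{1/6}$ |

**Table 1.** Relative reduction of the critical number, and monopole frequency at the threshold, for $p=1$.

The projected scales have a known counterpart. They are the values of $\delta$ at which the tunneling exponent $N_c\delta^{5/4}$ and the activation exponent $N_c\delta^{3/2}/T$ of Refs. 7, 12 and 14 become of order one. The larger shift of the standard scheme comes entirely from the component of $h$ along $\phi$, which describes the phase of the condensate.

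### B. Total number of atoms and re-entrance

Let $\kappa'=\Gamma'/J$, and let $\Delta'$ be given by (13) with $\kappa'$ in place of $\kappa$.

**Theorem 2.** *In both schemes, uniformly in $T\ge0$ as $\tau\to0$,*

$$N_{\max}(T)=N_c-N_c\Delta'[1+o(1)]+\zeta(3)T^3+O(1+T^2+T^4/N_c). \tag{17}$$

*Proof.* For an admissible solution $y\le C\eta$, so (6) and (7) give $|W|\le C+C\tau(1+r^2)$. Thus (8) applies. From (6) and (11),

$$1-\frac{N-\int n_r}{N_c}=\delta_0(q)+\frac{4\Gamma'y}{M_c}[1+O(\sqrt d)].$$

This is (11) with $\Gamma'$ in place of $\Gamma$, and $\Gamma'>0$ by (12). The proof of Theorem 1 now applies unchanged, including the construction of the connected set. ∎

Heating has two opposite effects in (17). It stores more atoms in the cloud, but it also populates the soft mode. The second effect wins at first. To state this precisely, put

$$\rho=\frac{1-\gamma}{3-\gamma},\qquad g(\theta)=C_{\kappa'}\theta^\gamma-\zeta(3)\theta^3,\qquad\xi_*=\max_{\theta\ge0}g(\theta)>0 .$$

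**Corollary.** *Fix $0<\xi<\xi_*$, and let $\theta_-<\theta_+$ be the roots of $g(\theta)=\xi$. Take $N=N_c-\xi N_c^{3\rho}$ and $T=\theta N_c^\rho$, with $\theta\ge0$ fixed and $N_c$ large. An admissible solution with $N$ atoms exists if $\theta<\theta_-$ or $\theta>\theta_+$. None exists if $\theta_-<\theta<\theta_+$.*

*Proof.* Equations (16) and (17) give $N_{\max}=N_c-N_c^{3\rho}[g(\theta)+o(1)]$ for $\theta>0$. The same holds at $\theta=0$, because $N_c\Delta'$ is then of order $N_c^{\beta/(\lambda+\beta)}=o(N_c^{3\rho})$. This proves non-existence when $g(\theta)>\xi$.

Since $3\rho<1$, the total number on the connected set of solutions runs from below $(1-c)N_c$ up to $N_{\max}-o(N_c^{3\rho})$. It is continuous there, so it takes the value $N$ whenever $g(\theta)<\xi$. ∎

For $p=1$ the re-entrant window has width of order $N_c^{3/5}$ in the standard scheme and $N_c^{3/7}$ in the projected one. It lies below the zero-temperature Popov threshold. The two regimes described in Ref. 5 are thus separated by a third one. The quasi-classical approximation used there does not contain the discrete soft mode that produces it.

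### C. Application to $^7$Li

Huepe *et al.* found numerically that the GP turning point is a generic saddle-node, so that $p=1$ [7,8]. For $N_c=1258.5$ their fits give $E^2\simeq14.68\,\delta^{1/2}$ and a singular term $\mp1340\,\delta^{3/2}$ in the energy of the two branches. Differentiating the energy with respect to $N$ gives $q\simeq1.60\,\delta^{1/2}$.

Equations (5), (6) and (12) then fix the constants of the standard scheme:

$$\alpha=14.68^{-2}\simeq4.6\times10^{-3},\qquad\kappa=\frac{M_c}{2J}=\tfrac12(1.60)(14.68)\simeq11.7,\qquad\kappa'=\kappa/2 .$$

Restoring the units, Theorem 1 gives

$$N_c-N_0^c\simeq0.81\,N_c^{3/7}\quad(T=0),\qquad N_c-N_0^c\simeq0.66\Big(\frac{N_ck_BT}{\hbar\omega}\Big)^{1/2}\quad(\text{thermal regime}).$$

The minimum of $N_{\max}$ is about $N_c-0.22\,N_c^{3/5}$, reached at $k_BT\simeq0.33\,N_c^{1/5}\hbar\omega$.

For the trap of Ref. 5, $N_c=1287$. At $T=0$ the leading-order formulas give $E_*\simeq1.06$ for the largest $N_0$ and $E_*\simeq0.96$ for the largest $N$. Both values are close to the dipole frequency, which is $1$. This offers an explanation for the apparent coincidence between the collapse and the level crossing. The crossing cannot be the general cause: by Theorem 1, for large $N_c$ there are stable solutions whose monopole frequency lies far below all the others.

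Since $E_*$ is not small for this trap, the comparison is only indicative. The predicted shifts are 17 atoms in $N_0$ and 12 in $N$, against the reported 31 and 27. The re-entrant window would be only a few atoms wide. At finite temperature, Ref. 4 reports that $N_0^c$ drops by 81, 134 and 211 atoms at 100, 200 and 400 nK. This growth is sublinear, in qualitative agreement with (16).

## V. CONCLUSIONS

We have determined the leading correction to the collapse threshold in the Popov theory of a trapped attractive gas, from zero temperature up to $k_BT\ll N_c\hbar\omega$. The critical number and the monopole frequency at collapse both follow from the minimization (13), whose constants are fixed by the GP equation. The reduction of the threshold is a fractional power of the temperature, and its exponent depends on whether the modes are projected. In both schemes the largest total number of atoms first decreases and then increases with $T$, so the phase diagram is re-entrant.

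These results concern the existence of solutions with a real positive spectrum near the GP turning point. They do not give the lifetime of such states, their stability against exchange of atoms with the thermal cloud, or the behavior at temperatures of order $N_c\hbar\omega/k_B$.
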